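# A short proof of the factorisation theorem for invertible measures on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Lindner showed that every invertible complex measure on $\mathbb R^n$ is a convolution of a point mass, an exponential, and finitely many copies of one fixed measure placed on lines. Their proof rests on J. L. Taylor's structure theory of measure algebras. We give a short proof from textbook results, without citing any of Taylor's theorems, even for $n=1$.

## 1. Introduction

Let $M=M(\mathbb R^n)$ be the convolution Banach algebra of complex Borel measures on $\mathbb R^n$, and let $\mathcal F\rho(z)=\int e^{iz\cdot x}\,d\rho(x)$. Define $\sigma\in M(\mathbb R)$ by
$$\sigma=2e^{-y}\mathbf 1_{y>0}\,dy-\delta_0,\qquad \mathcal F\sigma(s)=\frac{1+is}{1-is}=e^{2i\arctan s}.$$
For a unit vector $v\in\mathbb R^n$, let $\sigma_v$ be the image of $\sigma$ under $y\mapsto yv$. Then $\sigma_v*\sigma_{-v}=\delta_0$. Powers and exponentials of measures refer to convolution.

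**Theorem.** *A measure $\mu\in M$ is invertible if and only if*
$$\mu=\delta_\gamma*\sigma_{v_1}^{m_1}*\dots*\sigma_{v_p}^{m_p}*\exp\nu \tag{1}$$
*for some $\gamma\in\mathbb R^n$, $p\ge0$, unit vectors $v_j$, integers $m_j$ and $\nu\in M$.*

This is Theorem 2.1 of Berger and Lindner [2]: their factor $U(\sigma^{*m}\otimes\delta_0^{n-1})$ is $\sigma_v^m$, where $v$ is the first column of the orthogonal matrix $U$. Their other two main results are derived in Section 6.

### Previous proofs

The case $n=1$ is due to Taylor [10]. He deduced it from his factorisation theorem for measures on locally compact abelian groups. That theorem rests on his computation of the cohomology of the Gelfand space and on his identification of its "critical points" with group algebras; see [9], [10] and [11, Chapters 5–8].

For $n\ge2$, the only proof I know is that of [2]. It starts from Taylor's general theorem and a further result of Taylor on spectra in subalgebras. It then uses Hewitt's classification of the finer locally compact group topologies on $\mathbb R^n$ and treats the resulting cases separately. This requires the Wiener–Lévy theorem, a theorem of Alexeev and Khartov, and a theory of logarithms of Banach-algebra-valued almost periodic functions.

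### What is new

The contribution is the proof, which removes both Taylor's theorems and the analysis built on them in [2]. We study a minimal closed, downward closed subset of the Gelfand space on which the transform of $\mu$ has no continuous logarithm.

* Minimality forces this set to have a largest element, and confines the obstruction to a locally compact group (Lemma 2). This replaces the cohomology computation.
* After a shift, the obstruction is a winding number. A rescaling and a single residue in one complex variable show that it comes from some $\sigma_v$ (Proposition 3). This replaces the identification of critical points and the case analysis.

Several ideas are borrowed. Generalised characters are due to Šreider [8]; see also [5]. The descent to an isolated idempotent character, and the use of residues to produce absolutely continuous measures, are ideas of Taylor [9, 10, 11]. The removal of the shift is Bohr's theorem [3]. We prove what we need of each.

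### Standard results used

Besides elementary Gelfand theory, Fourier analysis and one-variable complex analysis, we use the following.

* **Arens–Royden** ([1], [6], [4, Ch. III]). An element of a commutative unital Banach algebra is an exponential if its Gelfand transform has a continuous logarithm.
* **Shilov** ([4, Ch. III]). If such an algebra has no idempotents other than $0$ and $1$, its Gelfand space is connected.
* **Structure theorem** ([7, Thm. 2.4.1]). A connected locally compact abelian group is isomorphic to $\mathbb R^q\times K$ with $K$ compact.
* **Kronecker** ([7, §1.8]). Every homomorphism from a subgroup of $\mathbb R^n$ to the circle $\mathbb T$ is a pointwise limit of a net of functions $e_z(x)=e^{iz\cdot x}$.
* **Wiener** ([7, §5.6]). The Fourier transform of a measure without atoms has mean square zero. Consequently, a measure with almost periodic Fourier transform is discrete.

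From now on, "logarithm" means continuous logarithm. We use two elementary facts about a continuous zero-free function $F$ on a compact Hausdorff space $X$.

**(L1)** If $G$ is continuous and $|G-F|<|F|$, then $G/F$ has a logarithm.

**(L2)** If $F$ has a logarithm on a closed set $Y$, then $F=e^fu$, where $f\in C(X)$ extends that logarithm and $u=1$ on a neighbourhood of $Y$.

For (L1), use the principal branch $\operatorname{Log}$. For (L2), take a Tietze extension $f_0$ of the logarithm. On a closed neighbourhood of $Y$, the function $f_0+\operatorname{Log}(Fe^{-f_0})$ is a logarithm of $F$. Extend it to $f$.

## 2. Generalised characters

Let $\Delta$ be the Gelfand space of $M$, and let $\hat\rho\in C(\Delta)$ be the Gelfand transform of $\rho$. The Fourier transform of an idempotent measure is continuous and $\{0,1\}$-valued, hence constant. So $\Delta$ is connected by Shilov's theorem.

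Let $\chi\in\Delta$ and $\rho\ge0$. On $L^1(\rho)\subset M$, the functional $\chi$ is integration against a function $\chi_\rho$ with $|\chi_\rho|\le1$. We have $\chi_{\delta_0}(0)=1$, and $\chi_{\rho'}=\chi_\rho$ holds $\rho'$-a.e. when $\rho'\ll\rho$. Moreover,
$$\chi_{\rho*\rho'}(x+x')=\chi_\rho(x)\chi_{\rho'}(x')\qquad(\rho\otimes\rho'\text{-a.e.}),$$
as one sees by applying $\chi$ to $(a\rho)*(b\rho')$ for bounded Borel functions $a,b$. Conversely, every family of functions with these properties defines a point of $\Delta$. We drop the subscripts and write $\hat\rho(\chi)=\int\chi\,d\rho$.

It follows that $\Delta$ contains the functions $e_z$ and is closed under products, conjugation and $\chi\mapsto|\chi|$. If $g\in\Delta$ and $g\ge0$, then $\Delta$ also contains $\mathbf 1_{g>0}$ and $g^s$ for $s>0$. For $\chi\in\Delta$, the map $\rho\mapsto\chi\rho$ is a unital algebra endomorphism of $M$.

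The map $\chi\mapsto\varphi\chi$ is continuous for each $\varphi\in\Delta$, since $\hat\rho(\varphi\chi)=\widehat{\varphi\rho}(\chi)$. The map $(z,\chi)\mapsto e_z\chi$ is jointly continuous, since $z\mapsto e_z\rho$ is norm continuous. For $\rho\ge0$, the function
$$\chi\mapsto\int|\chi|\,d\rho=\sup_{|a|\le1}|\widehat{a\rho}(\chi)| \tag{2}$$
is lower semicontinuous.

For a linear subspace $V\subset\mathbb R^n$, let $M_V$ be the subalgebra of measures carried by countably many translates of $V$. The measures whose total variation vanishes on every translate of $V$ form a complementary ideal. Hence there is a $\{0,1\}$-valued $h_V\in\Delta$ such that $h_V\rho$ is the component of $\rho$ in $M_V$. We write $h_0$ when $V=\{0\}$, so that $h_0\rho$ is the discrete part of $\rho$.

A *line* is a subspace $\ell=\mathbb Rv$ with $|v|=1$. Let $M(\ell)$ be the measures carried by $\ell$, and $L^1(\ell)$ those that are absolutely continuous with respect to length. Note that $\sigma_v+\delta_0\in L^1(\ell)$.

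**Lemma 1.** *Suppose that $\chi\in\Delta$ does not vanish identically on $L^1(\ell)$. Then $\chi=e_{sv}$ on $M(\ell)$ for some $s\in\mathbb R$. Moreover, $|\chi|\ge h_\ell$, and $h_\ell\chi$ lies in the closure of $\{h_\ell e_z:z\in\mathbb R^n\}$.*

*Proof.* Every character of $L^1(\ell)$ is some $e_{sv}$. Since $L^1(\ell)$ is an ideal of $M(\ell)$, we get $\chi=e_{sv}$ on $M(\ell)$. Each element of $M_\ell$ is an absolutely convergent sum $\sum\delta_{a_j}*\rho_j$ with $a_j\in\ell^\perp$ and $\rho_j\in M(\ell)$. So on $M_\ell$, the functional $\chi$ is integration against
$$a+yv\mapsto\hat\delta_a(\chi)\,e^{isy}\qquad(a\in\ell^\perp,\ y\in\mathbb R).$$
The map $a\mapsto\hat\delta_a(\chi)$ is a bounded homomorphism, so it takes values in $\mathbb T$. This gives $|\chi|\ge h_\ell$. Kronecker's theorem on $\ell^\perp$ gives the last assertion. ∎

## 3. Minimal obstructions

Call $X\subset\Delta$ *solid* if it is closed and contains every $\psi\in\Delta$ such that $|\psi|\le|\chi|$ for some $\chi\in X$. Intersections and finite unions of solid sets are solid. By (2), the sets $\{\chi:\int|\chi|\,d\rho\le c\}$ with $\rho\ge0$ are solid. Hence so are the sets
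$$D(g)=\{\chi\in\Delta:|\chi|\le g\}\qquad(g\in\Delta,\ g\ge0).$$

*Every solid set $X$ is connected.* Indeed, if $\chi,\psi\in X$, then $\chi\Delta$ and $\psi\Delta$ are connected subsets of $X$. They contain $\chi$ and $\psi$ respectively, and both contain $\chi\psi$.

Fix an invertible $\mu$ and put $\kappa=1/\|\mu^{-1}\|$, so that $|\hat\mu|\ge\kappa$. Call a solid set *good* if $\hat\mu$ has a logarithm on it, and *bad* otherwise. For nonnegative $g,\varphi\in\Delta$ we have
$$D(g)\text{ bad and }\|\varphi\mu-\mathbf 1_{g>0}\,\mu\|<\kappa\quad\Longrightarrow\quad D(\varphi g)\text{ bad}. \tag{3}$$
To see this, note that $|\hat\mu(\varphi\chi)-\hat\mu(\chi)|<\kappa$ for $\chi\in D(g)$. By (L1), the function $\chi\mapsto\hat\mu(\varphi\chi)$ has no logarithm on $D(g)$. Since $\chi\mapsto\varphi\chi$ maps $D(g)$ continuously into $D(\varphi g)$, the latter set is bad.

**Lemma 2.** *Every bad set contains a minimal bad set. If $X$ is a minimal bad set, then:*

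1. *$X=D(g)$ for a $\{0,1\}$-valued $g\in\Delta$;*
2. *$X'=\{\chi\in X:|\chi|\ne g\}$ is solid and good;*
3. *$\Gamma=X\setminus X'$ is a locally compact abelian group with identity $g$.*

*Proof.* A logarithm on the intersection of a chain of bad sets would extend to a neighbourhood, by (L2). By compactness, that neighbourhood would contain a member of the chain. So the intersection is bad, and Zorn's lemma gives the first assertion.

Let $X$ be a minimal bad set. The union of two good sets is good: their intersection is connected, so the two logarithms agree on it after adding a constant to one of them. Therefore *$X$ is not a finite union of proper solid subsets.*

For $\rho\ge0$ put $r(\rho)=\sup_{\chi\in X}\int|\chi|\,d\rho$. For $\varepsilon>0$, the set $\{\chi\in X:\int|\chi|\,d\rho\le r(\rho)-\varepsilon\}$ is a proper solid subset, so finitely many such sets never cover $X$. Since $\chi\in X$ implies $|\chi|\in X$, the compact sets
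$$\Big\{\chi\in X:\ \chi\ge0,\ \int\chi\,d\rho\ge r(\rho)-\varepsilon\Big\}\qquad(\rho\ge0,\ \varepsilon>0)$$
have the finite intersection property. A common point $g$ satisfies $g\ge|\chi|$ for all $\chi\in X$. Thus $X=D(g)$.

By (3) and minimality, every nonnegative $\varphi\in\Delta$ with $\|\varphi\mu-\mathbf 1_{g>0}\,\mu\|<\kappa$ satisfies $\varphi g=g$. By dominated convergence this applies to $\varphi=g^s$ for small $s>0$. Hence $g^{1+s}=g$, so $g$ is $\{0,1\}$-valued. Applying the same observation to $\varphi=|\chi|$ with $\chi\in X$ gives
$$X'=\Big\{\chi\in X:\int|\chi|\,d|\mu|\le\int g\,d|\mu|-\kappa\Big\}.$$
This set is solid and omits $g$, so it is good.

The set $\Gamma=\{\chi:|\chi|=g\}$ is open in $X$, hence locally compact. It is a group, with inversion $\chi\mapsto\bar\chi$. For $\chi,\psi\in\Gamma$ and $\rho\ge0$,
$$\int|\psi-\chi|^2\,d\rho=2\int g\,d\rho-2\operatorname{Re}\int\psi\bar\chi\,d\rho .$$
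So convergence in $\Gamma$ is the same as convergence in every $L^2(\rho)$, and the group operations are continuous. ∎

## 4. A minimal obstruction comes from a line

**Proposition 3.** *Suppose that $D(h_0)$ is good, and let $X$ be a minimal bad set. Then $X=D(h_\ell)$ for a line $\ell=\mathbb Rv$, and $\hat\mu\,\hat\sigma_v^{-m}$ has a logarithm on $X$ for some integer $m$.*

*Proof.* The restriction of $\mu$ to a large ball is invertible. By (L1), replacing $\mu$ by it changes neither the bad sets nor the assertion. So we assume that $\mu$ has compact support. Let $g,X',\Gamma$ be as in Lemma 2.

**Step 1: a subspace $V$.** The map $J(z)=ge_z$ is a continuous homomorphism $\mathbb R^n\to\Gamma$. The closure of its image is connected, hence of the form $\mathbb R^q\times K$ with $K$ compact. The $\mathbb R^q$-component of $J$ is linear. Let $W$ be its kernel and put $V=W^\perp$. Then $J(W)\subset K$, and $J|_V$ is proper. In particular,
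$$\{z\in V:\ e_zC'\cap C\neq\emptyset\}\ \text{ is bounded for all compact }C,C'\subset\Gamma. \tag{4}$$

Let $\rho\in gM$ be positive. Since $\mathcal F\rho=\hat\rho\circ J$ and $J(W)\subset K$, the function $\mathcal F\rho|_W$ is almost periodic. It is the Fourier transform of the orthogonal projection of $\rho$ to $W$. By Wiener's theorem that projection is discrete, which means that $\rho\in M_V$. Thus $g\le h_V$. Since $D(h_0)$ is good, $V\ne\{0\}$.

**Step 2: winding numbers.** Fix a unit vector $v\in V$ and write $\chi_t=e_{tv}\chi$. This flow preserves $X'$ and $\Gamma$. Let $u$ be any continuous zero-free function on $X$ that equals $1$ outside a compact set $C\subset\Gamma$.

By (4), each orbit meets $C$ in a bounded set of times. So $t\mapsto u(\chi_t)$ has a unique logarithm that vanishes near $-\infty$. By uniqueness, it has the form $t\mapsto\Lambda(\chi_t)$ for a single function $\Lambda$ on $X$. Near $+\infty$ it equals $2\pi i\,m_u(\chi)$, where the integer $m_u(\chi)$ is the winding number of $u$ along the orbit.

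By (4), the times of visits to $C$ are bounded locally uniformly in $\chi\in\Gamma$. Hence $\Lambda$ and $m_u$ are continuous on $\Gamma$. Also by (4), there is $T$ such that
$$\begin{aligned}&\Lambda(\chi_t)=2\pi i\,m_u(\chi)\mathbf 1_{t>0}&&\text{for }\chi\in C,\ |t|\ge T,\\ &\Lambda=0&&\text{on orbits that miss }C.\end{aligned} \tag{5}$$
In particular, $\Lambda$ is bounded.

If $m_u\equiv0$, then $\Lambda$ vanishes outside the compact subset $\{\chi_t:\chi\in C,\ |t|\le T\}$ of $\Gamma$, so it is continuous on all of $X$. Thus
$$m_u\equiv0\quad\Longrightarrow\quad u\text{ has a logarithm on }X. \tag{6}$$

**Step 3: $V$ is a line.** Since $X'$ is good, (L2) gives $\hat\mu=e^fu$ on $X$, with $f\in C(X)$ and $u$ as in Step 2. Fix this $u$, with its $C$ and $\Lambda$, and write $m=m_u$.

As $X$ is bad, (6) shows that $m\not\equiv0$. Replacing $v$ by $-v$ if necessary, we find $\omega\in C$ with $m(\omega)\ge1$. By continuity, $m(e_z\omega)=m(\omega)$ for all $z\in V$. If $\dim V\ge2$, take a large $z\in V$ orthogonal to $v$. By (4), the orbit of $e_z\omega$ misses $C$, so $m(e_z\omega)=0$. This is a contradiction. Hence $V=\ell:=\mathbb Rv$, and $g\le h_\ell$.

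The next two steps show that $g$ does not vanish identically on $L^1(\ell)$.

**Step 4: rescaling the logarithmic derivative.** Put $\eta=\big((v\cdot x)\mu\big)*\mu^{-1}\in M$. For $\chi\in X$, the function $t\mapsto(f+\Lambda)(\chi_t)$ is a logarithm of the smooth function $\hat\mu(\chi_t)$. Therefore
$$\frac{d}{dt}(f+\Lambda)(\chi_t)=i\hat\eta(\chi_t).$$
Let $w(y)=ye^{-y}\mathbf 1_{y>0}$, whose Fourier transform is $k(t)=(1-it)^{-2}$. For $\varepsilon>0$ define the measure
$$\rho_\varepsilon=\varepsilon^{-1}w(v\cdot x/\varepsilon)\,g\eta .$$
We claim that, as $\varepsilon\to0$,
$$\begin{aligned}&\hat\rho_\varepsilon(\chi_s)=m(\chi)k(\varepsilon s)+o(1)&&\text{uniformly in }\chi\in C,\ s\in\mathbb R,\\ &\hat\rho_\varepsilon=o(1)&&\text{uniformly on the orbits in $X$ that miss }C.\end{aligned} \tag{7}$$

Fourier inversion and integration by parts give, for $\chi\in X$,
$$\hat\rho_\varepsilon(\chi)=\frac1{2\pi}\int k(\varepsilon t)\,\hat\eta(\chi_{-t})\,dt=A_\varepsilon f(\chi)+A_\varepsilon\Lambda(\chi),$$
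where
$$A_\varepsilon F(\chi)=\frac1{2\pi i}\int\varepsilon k'(\varepsilon t)\,F(\chi_{-t})\,dt .$$
On orbits that miss $C$ we have $A_\varepsilon\Lambda=0$. Since $\Lambda$, $m$ and $k'$ are bounded, (5) gives
$$A_\varepsilon\Lambda(\chi_s)=m(\chi)\int_{-\infty}^s\varepsilon k'(\varepsilon t)\,dt+O(\varepsilon)=m(\chi)k(\varepsilon s)+O(\varepsilon),$$
uniformly in $\chi\in C$ and $s\in\mathbb R$.

It remains to show that $A_\varepsilon F\to0$ uniformly for every $F\in C(X)$. We have $\|A_\varepsilon F\|_\infty\le\|k'\|_1\|F\|_\infty$. So by Stone–Weierstrass we may assume that $F$ is a product of Gelfand transforms and their conjugates. Then
$$F(\chi_t)=\int_{\mathbb R} e^{ity}\,d\theta_\chi(y),\qquad|\theta_\chi|\le\theta,$$
with a finite measure $\theta$ independent of $\chi$. Indeed, for $F=\hat\rho$ take the images of $\chi\rho$ and $|\rho|$ under $x\mapsto v\cdot x$; such a representation is preserved by conjugation and products. Since $\int k'(t)e^{-ity}\,dt=2\pi i\,yw(y)$, we get
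$$|A_\varepsilon F(\chi)|\le\int (y/\varepsilon)\,w(y/\varepsilon)\,d\theta(y).$$
The right side tends to $0$ by dominated convergence. This proves (7).

**Step 5: a residue.** The function $m$ takes finitely many values on $C$. For real $s$, the number $k(s)$ is real only at $s=0$, where it equals $1$, and $k(s)\to0$ as $|s|\to\infty$. Hence the numbers $m(\chi)k(s)$ stay at a positive distance from $1/2$. By (7), for small $\varepsilon$ the Gelfand transform of
$$\beta=\delta_0-2\rho_\varepsilon$$
has no zero on $X$. Since $g\beta=\beta$, we have $\hat\beta(\chi)=\hat\beta(g\chi)\neq0$ for every $\chi\in\Delta$. So $\beta$ is invertible.

Let $\alpha\in M(\mathbb R)$ be the image of $\omega\beta$ under $x\mapsto v\cdot x/\varepsilon$. It is invertible, and $\alpha^{-1}$ is the image of $\omega\beta^{-1}$. By (7),
$$\mathcal F\alpha(s)=\hat\beta(\omega_{s/\varepsilon})=1-2m(\omega)k(s)+o(1)\quad\text{uniformly on }\mathbb R.$$
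The measure $\alpha$ is carried by $[0,\infty)$. So $\mathcal F\alpha$, like $k$, is bounded and continuous on the closed upper half-plane and analytic inside. By the Phragmén–Lindelöf principle, the last estimate holds uniformly on that half-plane.

In the closed upper half-plane, $1-2m(\omega)k$ tends to $1$ at infinity and has exactly one zero. This zero is simple and lies at the interior point $i(\sqrt{2m(\omega)}-1)$. Fix $\varepsilon$ small enough. By Rouché's theorem, $\mathcal F\alpha$ then has one simple zero $\zeta_0$ in a small disc around this point, and it is bounded away from $0$ on the rest of the half-plane. So for some $c\ne0$,
$$\frac1{\mathcal F\alpha(\zeta)}-\frac c{\zeta-\zeta_0}$$
is bounded and continuous on the closed upper half-plane and analytic inside. On $\mathbb R$, it is the Fourier transform of $\alpha^{-1}-ic\,e^{-i\zeta_0y}\mathbf 1_{y<0}\,dy$. A measure with such a transform vanishes on $(-\infty,0)$: pair it with a test function supported there, apply Parseval's formula, and shift the contour upwards. Hence
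$$\alpha^{-1}=ic\,e^{-i\zeta_0y}\,dy\quad\text{on }(-\infty,0),$$
and $\alpha^{-1}$ is not singular.

Now $\omega\beta^{-1}\in gM\subset M_\ell$ is carried by countably many translates of $\ell$. Each translate is mapped onto $\mathbb R$ by the affine bijection $x\mapsto v\cdot x/\varepsilon$. So on some translate $a+\ell$, the measure $\omega\beta^{-1}$ has a nonzero part $\tau$ that is absolutely continuous with respect to length. Since $g\tau=\tau$, the character $g$ is nonzero at $|\tau|$. It is therefore nonzero at $\delta_{-a}*|\tau|\in L^1(\ell)$.

**Step 6: conclusion.** Lemma 1 now gives $g\ge h_\ell$, so $g=h_\ell$ and $X=D(h_\ell)$. By the same lemma, every $\chi\in X'$ vanishes on $L^1(\ell)$. Thus $\hat\sigma_v=-1$ on $X'$.

If $\chi\in\Gamma$, then $|\chi|=h_\ell$, so $\chi$ does not vanish identically on $L^1(\ell)$. Lemma 1 then has two consequences. First, $J(\mathbb R^n)$ is dense in $\Gamma$, so $\Gamma$ is connected and $m$ is constant on $\Gamma$. Second, for each $\chi\in\Gamma$ there is $s\in\mathbb R$ with
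$$\hat\sigma_v(\chi_t)=e^{2i\arctan(s+t)}\qquad(t\in\mathbb R).$$

By (L2), write $\hat\sigma_v=e^{f_1}u_1$ on $X$, with $f_1=i\pi$ on $X'$ and $u_1=1$ near $X'$. By (4), $\chi_t$ leaves every compact subset of $\Gamma$ as $t\to\pm\infty$, so $f_1(\chi_t)\to i\pi$ at both ends. It follows that $m_{u_1}=1$ on $\Gamma$. Writing $m$ for the constant value of $m_u$ on $\Gamma$, we see that all winding numbers of $uu_1^{-m}$ vanish. By (6), this function has a logarithm on $X$, and hence so does $\hat\mu\hat\sigma_v^{-m}$. ∎

## 5. Proof of the Theorem

Every factor in (1) is invertible. Conversely, let $\mu$ be invertible.

**The shift.** Choose a finitely supported $\rho$ with $\|\rho-h_0\mu\|<\kappa$. By (L1), $\hat\rho/\hat\mu$ has a logarithm on $D(h_0)$. Let $a_1,\dots,a_N$ be a $\mathbb Z$-basis of the group generated by the support of $\rho$. By compactness and Kronecker's theorem, the map
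$$\Phi(\chi)=\big(\hat\delta_{a_1}(\chi),\dots,\hat\delta_{a_N}(\chi)\big)$$
sends $D(h_0)$ onto $\mathbb T^N$. So $\hat\rho=P\circ\Phi$ for a trigonometric polynomial $P$ without zeros on $\mathbb T^N$.

Let $b_j$ be the winding number of $P$ in the $j$th variable. Then $P(\xi)\xi_1^{-b_1}\cdots\xi_N^{-b_N}$ has a logarithm on $\mathbb T^N$. With $\gamma=\sum b_ja_j$, it follows that $\hat\mu\,\hat\delta_{-\gamma}$ has a logarithm on $D(h_0)$. Replacing $\mu$ by $\delta_{-\gamma}*\mu$, we may assume that $D(h_0)$ is good.

**The lines.** The measure $h_\ell\mu-h_0\mu$ is the restriction of the non-atomic part of $\mu$ to a countable union of translates of $\ell$. For distinct lines, these unions meet in a countable set. Hence
$$\sum_\ell\|h_\ell\mu-h_0\mu\|\le\|\mu\|.$$
If $D(h_\ell)$ is bad, then (3) with $g=h_\ell$ and $\varphi=h_0$ gives $\|h_\ell\mu-h_0\mu\|\ge\kappa$. So $D(h_\ell)$ is bad for only finitely many lines $\ell_1,\dots,\ell_p$.

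Each $D(h_{\ell_j})$ contains a minimal bad set. By Proposition 3, this set is $D(h_\ell)$ for some line $\ell$, and $h_\ell\le h_{\ell_j}$ forces $\ell=\ell_j$. The proposition therefore gives a unit vector $v_j\in\ell_j$ and an integer $m_j$ such that $\hat\mu\hat\sigma_{v_j}^{-m_j}$ has a logarithm on $D(h_{\ell_j})$. Put
$$\mu'=\mu*\sigma_{v_1}^{-m_1}*\dots*\sigma_{v_p}^{-m_p}.$$

**The exponential.** We have $\hat\sigma_{v_j}=-1$ on $D(h_0)$, and also on $D(h_\ell)$ for every $\ell\neq\ell_j$. So $D(h_0)$ and all the sets $D(h_\ell)$ are good for $\mu'$. By Proposition 3, $\mu'$ has no minimal bad set. By Lemma 2, $\Delta$ is therefore good for $\mu'$. The Arens–Royden theorem gives $\mu'=\exp\nu$ for some $\nu\in M$, which proves (1). ∎

## 6. The real and Lévy–Khintchine forms

The following recovers Corollary 2.2 and Theorem 2.4 of [2].

**Corollary.** *(a) A real invertible measure $\mu$ equals $\mu(\mathbb R^n)$ times a product (1) in which $\nu$ is real. Its inverse is real.*

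*(b) The Fourier transforms of invertible measures are exactly the functions*
$$z\mapsto c\,\exp\Big(i\gamma\cdot z+\int(e^{iz\cdot x}-1)\,d\nu_0(x)+\sum_{j=1}^pm_j\int_{\mathbb R}(e^{iy\,v_j\cdot z}-1)\frac{e^{-|y|}}{y}\,dy\Big),$$
*where $c\ne0$, $\nu_0\in M$, $\nu_0(\{0\})=0$, and $\gamma,p,v_j,m_j$ are as in the Theorem. The constant $c$ is the total mass of the measure. If the measure is real, $\nu_0$ can be taken real.*

*Proof.* (a) If $\mu$ is real, then so is $\exp\nu$ in (1). Hence $\exp(2i\operatorname{Im}\nu)=\delta_0$. The continuous function $\mathcal F(\operatorname{Im}\nu)$ takes values in $\pi\mathbb Z$, so $\operatorname{Im}\nu\in\pi\mathbb Z\,\delta_0$ and $\exp\nu=\pm\exp(\operatorname{Re}\nu)$. Since $\sigma(\mathbb R)=1$, comparing total masses gives
$$\exp\nu=\mu(\mathbb R^n)\exp\big(\operatorname{Re}\nu-(\operatorname{Re}\nu)(\mathbb R^n)\,\delta_0\big).$$
All the factors now have real inverses.

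(b) Take Fourier transforms in (1), put $c=e^{\nu(\mathbb R^n)}$ and $\nu_0=\nu-\nu(\{0\})\delta_0$, and use
$$\int_{\mathbb R}(e^{isy}-1)\frac{e^{-|y|}}y\,dy=2i\arctan s .$$
Every $c\neq0$ arises from a suitable choice of $\nu(\{0\})$. The real case follows from (a). ∎
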